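\documentclass[12pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\J}{\mathscr{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\GLS}{GLS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\corn}{cor}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The length of the general linear semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$ and $q$, we determine exactly the greatest length of a chain of
subsemigroups in the semigroup of all $n\times n$ matrices over $\GF(q)$. The
answer is an explicit sum involving Gaussian coefficients and the lengths of
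general linear groups. The proof combines a formula for the length of an
arbitrary finite semigroup with the solution of an extremal problem about
complementary subspaces.

For fixed $q$, we also find the asymptotic value of the logarithm of the number
of semigroups of $n\times n$ matrices, and of the number of generators which
such a semigroup can require. The field of two elements turns out to be
exceptional.
\end{abstract}

\section{The question}

All semigroups in this paper are finite. The \emph{length} $l(S)$ of a
semigroup $S$ is the greatest $m$ for which $S$ has non-empty subsemigroups
$T_0<T_1<\cdots<T_m$. Cameron, Gadouleau, Mitchell and P\'eresse~\cite{cgmp}
calculated this number for completely regular semigroups and, extending work of
Ganyushkin and Livinsky~\cite{gl}, for inverse semigroups. The semigroups of
all transformations of a set and of all linear maps of a vector space belong to
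neither class, and for these they gave lower bounds. For the \emph{general
linear semigroup} $\GLS(n,q)$ of all $n\times n$ matrices over $\GF(q)$, their
bound is
\begin{equation}\label{old}
l(\GLS(n,q))\ge(1-c(q)-o(1))(1-1/q)^2q^{n^2-n},
\qquad c(q)=\prod_{i\ge1}(1-q^{-i}).
\end{equation}
Here and below, asymptotic notation refers to fixed $q$ and $n\to\infty$. Our
main result, Theorem~\ref{main}, gives the exact value of $l(\GLS(n,q))$ for all
$n$ and $q$. It exceeds the bound (\ref{old}) by a factor of order $n$.

Section~\ref{s-groups} recalls what we need about groups. In
Section~\ref{s-general} we express the length of any finite semigroup in terms
of its maximal subgroups and the zeros of its sandwich matrices. The expression
involves a maximum which is NP-hard to compute in general, and in
Section~\ref{s-linear} we evaluate it for $\GLS(n,q)$. In
Section~\ref{s-numbers} we count the subsemigroups of $\GLS(n,q)$ and find how
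many generators they can need. We end with some problems.

\section{Chains in linear groups}\label{s-groups}

For a group $G$, the number $l(G)$ is the length of a longest chain of
subgroups. By Lagrange's Theorem it is at most $\log_2|G|$. Thus every subgroup
has a generating set of at most this size, and $G$ has at most
$|G|^{\log_2|G|}$ subgroups.

The lengths of the symmetric groups were found by Cameron, Solomon and
Turull~\cite{cst}, and groups of Lie type were studied by Seitz, Solomon and
Turull~\cite{sst,st}. In particular, it follows from \cite{st} that
\begin{equation}\label{even}
l(\GL(k,2^f))=f\binom k2+k\,\Omega(2^f-1)+k-1\qquad(k\ge1),
\end{equation}
where $\Omega$ counts prime factors with multiplicity. As in \cite{cgmp}, we
allow lengths of groups to appear in our formulae. We use (\ref{even}) only for
numerical examples.

\section{The length of an arbitrary semigroup}\label{s-general}

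The \emph{principal factor} of a $\J$-class $J$ of $S$ is the semigroup
$J^*=J\cup\{0\}$, in which products that leave $J$ are replaced by $0$. The
following reduction is in \cite[Section 3]{cgmp} for regular semigroups.

\begin{lemma}\label{factors}
We have $l(S)=-1+\sum_J l(J^*)$, the sum being over the $\J$-classes of $S$.
Each $J^*$ has a longest chain which starts at $\{0\}$.
\end{lemma}

\begin{proof}
Adjoin $0$ to every member of a chain in $J^*$. At most one pair of members
become equal. If this happens, the least member did not contain $0$, and we can
insert $\{0\}$ at the bottom. This proves the second statement.

Place the empty set at the bottom of a chain in $S$. Every step enlarges the
subsemigroup $(T\cap J)\cup\{0\}$ of some $J^*$, so $l(S)+1\le\sum l(J^*)$.
Conversely, list the $\J$-classes so that each comes after all those below it.
If $0\in T\le J^*$, then the union of $T\setminus\{0\}$ with the classes before
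$J$ is closed under multiplication. So we can fill the classes in turn, taking
$l(J^*)$ steps over $J$.
\end{proof}

If $J$ is not regular, then $J^*$ is null and $l(J^*)=|J|$. Otherwise, by the
Rees Theorem \cite[Chapter 3]{howie}, $J^*$ is a Rees matrix semigroup
$R=\mathcal M^0[I,G,\Lambda;P]$, where $P=(p_{\lambda i})$ has entries in
$G\cup\{0\}$ and has no zero row or column. The non-zero elements of $R$ are
the triples in $I\times G\times\Lambda$, and $(i,g,\lambda)(j,h,\mu)$ is
$(i,gp_{\lambda j}h,\mu)$ if $p_{\lambda j}\ne0$, and $0$ otherwise.

Call a linear order $\prec$ on the disjoint union $I\cup\Lambda$
\emph{admissible} if $\lambda\prec i$ whenever $p_{\lambda i}\ne0$. Its
\emph{area} is the number of pairs $(i,\lambda)\in I\times\Lambda$ with
$i\prec\lambda$. A \emph{corner} is a pair consisting of an element of
$\Lambda$ and an element of $I$ which immediately follows it, and
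$\corn(\prec)$ is the number of corners. An admissible order describes a
staircase of zeros in $P$; the \emph{leagues} of \cite{cgmp} are single
rectangles of zeros.

\begin{theorem}\label{rees}
With $R$ as above,
\[
l(R)=|I|+|\Lambda|-1+\max_\prec\bigl(|G|\area(\prec)+l(G)\corn(\prec)\bigr),
\]
where $\prec$ runs over the admissible orders.
\end{theorem}

We describe subsemigroups by labelled graphs, an idea which goes back to
Graham~\cite{graham}. For $0\in T\le R$, let $\Gamma(T)$ be the digraph on
$I\cup\Lambda$ with an arc $\lambda\to i$ labelled $p_{\lambda i}$ whenever
$p_{\lambda i}\ne0$, and an arc $i\to\lambda$ labelled $g$ for each
$(i,g,\lambda)\in T$. By a \emph{component} we mean a strongly connected
component. Let $G_T(u,v)$ be the set of products of the labels along walks from
$u$ to $v$, the empty walk having product $1$. Since $T$ is a subsemigroup,
\[
(i,g,\lambda)\in T\iff g\in G_T(i,\lambda).
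\]
Concatenation gives $G_T(u,v)G_T(v,w)\subseteq G_T(u,w)$. Hence $G_T(v,v)$ is a
subgroup of $G$, and the sets $G_T(u,u')$ with $u,u'$ in a given component $C$
all have the same size. If we fix $v\in C$ and choose $h_u\in G_T(v,u)$ for
each $u\in C$, it follows that
\begin{equation}\label{coset}
G_T(u,u')=h_u^{-1}G_T(v,v)h_{u'}\qquad(u,u'\in C).
\end{equation}

\begin{lemma}\label{order}
Let $\{0\}=T_0\le T_1\le\cdots\le T_m=R$. There is an admissible order such
that, for every $t$, the components of $\Gamma(T_t)$ are intervals and the arcs
of $\Gamma(T_t)$ between different components point forwards.
\end{lemma}

\begin{proof}
The digraph $\Gamma(T_m)$ has one component. Suppose that the components of
$\Gamma(T_t)$ have been ordered so that the arcs between them point forwards.
Each is a union of components of $\Gamma(T_{t-1})$, and we order these so that
the arcs of $\Gamma(T_{t-1})$ between them point forwards. As
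$\Gamma(T_{t-1})$ is a subgraph of $\Gamma(T_t)$, all arcs between its
components now point forwards. The components of $\Gamma(T_0)$ are single
vertices, so we finish with an admissible order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rees}]
Take a chain $\{0\}=T_0<\cdots<T_m=R$, and let $\prec$ be given by
Lemma~\ref{order}. The partition into components changes in at most
$|I|+|\Lambda|-1$ steps. For each other step, choose an element $(i,g,\lambda)$
which is added in that step.

If $i$ and $\lambda$ lie in different components, then $i\prec\lambda$. There
are at most $|G|\area(\prec)$ such steps. If they lie in the same component
$C$, then $G_T(i,\lambda)$ grows, so by (\ref{coset}) the subgroup $G_T(v,v)$
grows for every $v\in C$. Now $C$ contains an arc from $\Lambda$ to $I$, which
points forwards, and $C$ is an interval. So it contains a corner $(\mu,j)$, to
which we charge the step. Since $G_T(j,j)$ can grow at most $l(G)$ times, there
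are at most $l(G)\corn(\prec)$ steps of this kind. This proves the upper bound.

Now let $\prec$ attain the maximum. As $P$ has no zero row or column, the order
consists of non-empty blocks $\Lambda_1,I_1,\ldots,\Lambda_r,I_r$, where
$r=\corn(\prec)$. Suppose that $p_{\lambda i}=0$ with $\lambda\in\Lambda_t$ and
$i\in I_t$. We could reorder these two blocks to make $\lambda$ and $i$
adjacent, and then interchange $\lambda$ and $i$. This preserves admissibility,
gains one unit of area, and loses at most one corner, which is impossible since
$|G|>l(G)$. So $P$ has no zeros on $\Lambda_t\times I_t$.

Put $B_{st}=I_s\times G\times\Lambda_t$. Then
$B_{st}B_{s't'}\subseteq B_{st'}\cup\{0\}$, and this product is $\{0\}$ if
$s'<t$. We build a chain from $\{0\}$ in three stages.
\begin{enumerate}
\item Add the elements of the sets $B_{st}$ with $s<t$ one at a time, in
decreasing order of $t-s$. This takes $|G|\area(\prec)$ steps and produces a
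subsemigroup $N$.
\item Fill $B_{11},\ldots,B_{rr}$ in turn. In the completely simple semigroup
$B_{tt}$, start with an idempotent, climb through its maximal subgroup, and
then bring in the other indices of $I_t$ and $\Lambda_t$ one at a time. This
takes $l(G)+|I_t|+|\Lambda_t|-1$ steps. The resulting sets are closed, because
products with a factor in $N$, or with factors in two different sets $B_{tt}$,
lie in $N$.
\item For $h=2,\ldots,r$, add all $B_{ht}$ with $t<h$. The result consists of
$0$ and the $B_{st}$ with $s\le\max(t,h)$, and so is closed. This takes $r-1$
steps.
\end{enumerate}
The total is $|G|\area(\prec)+r\,l(G)+|I|+|\Lambda|-1$.
\end{proof}

\paragraph{Remark} If $P$ has no zeros, the area is $0$ and there is one
corner. If $P$ is the $m\times m$ identity matrix, the best order has area
$\binom m2$ and $m$ corners. These two cases give the formulae of \cite{cgmp}
for completely regular and inverse semigroups.

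In general the maximum is hard to find, even for trivial $G$. Let $I$ be the
vertex set of a graph of order $m$. Let $P$ have two rows supported on each
edge, and $m-\deg v$ rows supported on each vertex $v$. If the order on $I$ is
given by a bijection $f:I\to\{1,\ldots,m\}$, it is best to put each row just
before the first vertex in its support. The area is then
\[
m\binom{m+1}2-|\Lambda|-\sum_{\text{edges }uv}|f(u)-f(v)|.
\]
Minimising the last sum is NP-hard~\cite{gjs}. Hence so is computing the length
of a semigroup from its multiplication table.

\section{The general linear semigroup}\label{s-linear}

For integers $a,b\ge0$, put
\[
Z(a,b)=\sum_{i=1}^a\sum_{j=1}^b\binom{a+b-i-j}{a-i}q^{ab-ij}
\gauss{i+j-1}{i}\gauss{i+j-1}{j},
\]
where square brackets denote Gaussian coefficients. We take $\GL(0,q)$ to be
trivial.

\begin{theorem}\label{main}
For every $n\ge1$ and every prime power $q$,
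\[
l(\GLS(n,q))=-1+\sum_{k=0}^n\left(|\GL(k,q)|\,Z(n-k,k)
+\binom nk l(\GL(k,q))+2\gauss nk-1\right).
\]
\end{theorem}

\begin{cor}\label{asymp}
$\displaystyle l(\GLS(n,q))=\frac{c(q)}{q-1}\,(n+O(1))\,q^{n^2-n}$.
\end{cor}

Table~\ref{values} gives the first values for $q=2$.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|c|}\hline
n&1&2&3&4&5\\\hline
l(\GLS(n,2))&1&9&73&3576&1165717\\\hline
\end{array}
\]
\caption{Lengths of the semigroups of matrices over $\GF(2)$.}\label{values}
\end{table}

Matrices act on the right of $V=\GF(q)^n$. The $\J$-classes are the sets $J_k$
of matrices of rank $k$. Write $a=n-k$ and $b=k$. Then $J_k^*$ is a Rees matrix
semigroup over $\GL(k,q)$, in which $I$ is the set of $a$-dimensional subspaces
$U$ (the kernels), $\Lambda$ is the set of $b$-dimensional subspaces $W$ (the
images), and $p_{WU}\ne0$ if and only if $U\cap W=0$.

For a subspace $U$, let $\omega_U$ be the exterior product of a basis of $U$;
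it is defined up to a non-zero scalar. Exterior multiplication is a perfect
pairing of $\Ext^aV$ with $\Ext^bV$, and
\[
p_{WU}\ne0\iff\omega_U\wedge\omega_W\ne0.
\]

\subsection{Long chains}\label{ss-long}

Let $\B(a,b)$ be the set of words with $a$ ones and $b$ zeros. Write $u\le v$
if $u$ can be obtained from $v$ by repeatedly interchanging a one with an
earlier zero. Let $\|u\|$ be the number of pairs consisting of a zero and a
later one. The \emph{diagram} of $u$ is the Young diagram whose $i$th row has
as many cells as there are zeros before the $i$th one from the right. It has
$\|u\|$ cells, and it identifies $\B(a,b)$ with the set of diagrams inside an
$a\times b$ rectangle, ordered by inclusion. Exchanging the two letters gives
an order-reversing bijection $u\mapsto\bar u$ onto $\B(b,a)$, with
$\|\bar u\|=ab-\|u\|$.

Define the \emph{weight} of a linear extension $\prec$ of $\B(a,b)$ to be
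\[
\wt(\prec)=\sum_{u\prec v}q^{ab+\|u\|-\|v\|},
\]
the sum being over pairs of distinct words.

Let $e_1,\ldots,e_n$ be the standard basis of $V$, and let $e_u$ be the
exterior product of those $e_i$ for which $u_i=1$. The \emph{type} of a
subspace $U$ is the word with a one in each position which is the last non-zero
coordinate of some vector of $U$. Reduced echelon form shows that there are
$q^{\|u\|}$ subspaces of type $u$. It also shows that, for each of them,
$\omega_U$ is a non-zero multiple of $e_u$ plus a combination of the $e_{u'}$
with $u'<u$.

\begin{prop}\label{lower}
Each linear extension $\prec$ of $\B(a,b)$ gives an admissible order for
$J_k^*$ with area $\wt(\prec)$ and with $\binom nk$ corners.
\end{prop}

\begin{proof}
Go through the words $u$ in the order $\prec$, listing for each the images of
type $\bar u$ and then the kernels of type $u$. The area and the number of
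corners are as stated. Suppose that $U$ has type $u$, that $W$ has type
$\bar v$, and that $\omega_U\wedge\omega_W\ne0$. Then there is a word $z$ with
$z\le u$ and $\bar z\le\bar v$. So $v\le u$, and $W$ is listed before $U$.
\end{proof}

\subsection{Compression}

We show next that no admissible order has greater area than the best of these.

\begin{prop}\label{upper}
For $0<k<n$, the area of any admissible order for $J_k^*$ is at most the weight
of some linear extension of $\B(a,b)$.
\end{prop}

We use the shifting operation of Erd\H os, Ko and Rado, realised as a
degeneration of subspaces; for this point of view see Murai and Hibi~\cite{mh}
and Knutson~\cite{knutson}. The sections of the Grassmannian which result are
the Schubert unions of Hansen, Johnsen and Ranestad~\cite{hjr}, who studied
them and their duals as candidates for the linear sections with most points.
Here we have to control a whole flag of sections and their annihilators at
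once.

For a subspace $L$ of $\Ext^aV$, let $\alpha(L)$ be the number of
$a$-dimensional subspaces $U$ with $\omega_U\in L$, and let
$L^\perp\le\Ext^bV$ be its annihilator. Given a decomposition
$V=\langle e\rangle\oplus H$, let $\pi$ be the projection of $\Ext^aV$ onto
$e\wedge\Ext^{a-1}H$ with kernel $\Ext^aH$. The \emph{compression} of $L$ is
\[
L^\circ=(L\cap\Ext^aH)\oplus\pi(L).
\]
Compression preserves dimensions and inclusions. We use the same notation in
degree $b$.

\begin{lemma}\label{compress}
We have $\alpha(L^\circ)\ge\alpha(L)$ and $(L^\circ)^\perp=(L^\perp)^\circ$.
\end{lemma}

\begin{proof}
For $U\le H$, we have $\omega_U\in L$ if and only if $\omega_U\in L^\circ$. Now
fix $U'\le H$ of dimension $a-1$, and put $\omega=\omega_{U'}$. The
$a$-dimensional subspaces with $U\cap H=U'$ correspond bijectively to the
elements $h\in H/U'$, with $\omega_U=e\wedge\omega+h\wedge\omega$. The set of
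$h$ for which $\omega_U\in L$ is either empty or a coset of
$Q=\{h:h\wedge\omega\in L\}$. In the latter case $e\wedge\omega\in\pi(L)$, so
$\omega_U\in L^\circ$ for every $h\in Q$. Summing over $U'$ gives the
inequality.

Two elements of complementary degrees have product zero if both lie in
$\Ext H$, or if both are multiples of $e$. So if $x\in L$ and $y\in L^\perp$,
then $x\wedge\pi(y)=x\wedge y=0$ when $x\in\Ext H$, and
$\pi(x)\wedge y=x\wedge y=0$ when $y\in\Ext H$. Thus $(L^\perp)^\circ$
annihilates $L^\circ$, and equality follows by comparing dimensions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Define the area of a complete flag $L_0<L_1<\cdots<L_m$ in $\Ext^aV$ to be the
number of pairs $(U,W)$ such that $\omega_U\in L_t$ and
$\omega_W\in L_t^\perp$ for some $t$. Since the $L_t$ increase and their
annihilators decrease, this is the area of the union of the rectangles
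$[0,\alpha(L_t)]\times[0,\alpha(L_t^\perp)]$. It is invariant under $\GL(V)$,
and by Lemma~\ref{compress} it does not decrease when the flag is compressed.

Given an admissible order, the spaces
$\langle\omega_{U'}:U'\preceq U\rangle$ form a chain, which we refine to a
complete flag. If $U\prec W$, then $\omega_W$ annihilates the space belonging
to $U$. So the area of the order is at most that of the flag.

Take a flag of greatest area, and compress it at $e_1,\ldots,e_n$ in turn, with
$H$ spanned each time by the other basis vectors. The corresponding projections
$\pi_1,\ldots,\pi_n$ commute. So compression at $e_i$ makes each $L_t$
invariant under $\pi_i$ and preserves invariance under the other projections.
At the end, each $L_t$ is therefore spanned by some of the $e_u$. Among flags of
greatest area with this property, choose one for which
$\sum_t\sum_{e_u\in L_t}\|u\|$ is least.

Let $i<j$. Apply the linear map which sends $e_j$ to $e_j+e_i$ and fixes the
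other basis vectors, and then compress at $e_i$. If $u_i=0$ and $u_j=1$, the
linear map sends $e_u$ to $e_u\pm e_{u'}$, where $u'$ is obtained by
interchanging these two letters; it fixes all other $e_u$. So the combined
effect on $L_t$ is to replace $e_u$ by $e_{u'}$ whenever $e_u\in L_t$ and
$e_{u'}\notin L_t$. Since $\|u'\|<\|u\|$, our choice of flag means that no such
replacement occurs.

Hence $L_t$ is spanned by the $e_u$ for the first $t$ words $u$ in some linear
extension $\prec$. If $\omega_U\in L_t$, then the type of $U$ is one of these
words. If $\omega_W\in L_t^\perp$, then $W$ has type $\bar v$, where $v$ is not
one of them. So the area is at most $\wt(\prec)$.
\end{proof}

\subsection{The best linear extension}

In the \emph{lexicographic} order on $\B(a,b)$, the earlier of two words is the
one which has a one in the first position where they differ.

\begin{prop}\label{lex}
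The lexicographic order has the greatest weight among the linear extensions of
$\B(a,b)$, and its weight is $Z(a,b)$.
\end{prop}

We need a consequence of Stanley's work on the hard Lefschetz
theorem~\cite{stanley}; see also Proctor~\cite{proctor}. For $i\le ab/2$, the
words in $\B(a,b)$ with $\|u\|=i$ can be matched bijectively to those with
$\|v\|=ab-i$ so that $u\le v$ in every matched pair. Thus $\B(a,b)$ is
partitioned into \emph{couples} $\{u^-,u^+\}$ with
\[
u^-\le u^+,\qquad\|u^-\|+\|u^+\|=ab,
\]
where $u^-=u^+$ is allowed. The least and greatest words form a couple.

We also need an estimate. Let $\B_{xy}$ be the set of words of $\B(a,b)$ with
first letter $x$ and last letter $y$, and let $n=a+b$.

\begin{lemma}\label{crossing}
Suppose that there are $u\in\B_{10}$ and $v\in\B_{01}$ with $u\not\le v$. Then
$a,b\ge3$, and the sum of $q^{\|v\|-\|u\|}$ over all such pairs is at most
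$\frac78q^{ab-n}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the diagram of $u$. Let $\mu$ be the complement of the diagram
of $v$ in the $a\times b$ rectangle, rotated through a half turn. Both fit in
an $(a-1)\times(b-1)$ rectangle, and $\|v\|-\|u\|=ab-|\lambda|-|\mu|$. Since
$u\not\le v$, there is a cell $(x,y)\in\lambda$ with $(a+1-x,b+1-y)\in\mu$.
This forces $2\le x\le a-1$ and $2\le y\le b-1$, so $a,b\ge3$. Put $s=a-3$ and
$t=b-3$. The two cells are then $(2+i,2+j)$ and $(2+s-i,2+t-j)$, where
$0\le i\le s$ and $0\le j\le t$.

Let $\rho_m=\prod_{h=1}^m(1-2^{-h})^{-1}$. This is an upper bound for
$\sum q^{-|\nu|}$ over diagrams $\nu$ with at most $m$ rows, or with at most
$m$ columns. Now $\lambda$ consists of a $(2+i)\times(2+j)$ rectangle, a
diagram with at most $s-i$ rows directly beneath it, and at most $t-j$ further
columns. There is a similar description of $\mu$. The two rectangles together
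have $n+(s+t+2)+ij+(s-i)(t-j)$ cells. As $q\ge2$, our sum is at most
\begin{equation}\label{cells}
q^{ab-n}\,2^{-s-t-2}\sum_{i=0}^s\sum_{j=0}^t
2^{-ij-(s-i)(t-j)}\rho_i\rho_{s-i}\rho_j\rho_{t-j}.
\end{equation}

By symmetry, assume that $s\le t$. We have $\rho_0=1$ and
$\rho_m\le2(4/3)^{m-1}$ for $m\ge1$. Hence $\rho_i\rho_{s-i}\le2^s$ and
$\rho_j\rho_{t-j}\le2^t\gamma$, where $\gamma=\min(1,(2/3)^{t-2})$. By
(\ref{cells}), it is enough to show that $\gamma\theta\le7/2$, where
\[
\theta=\sum_{i=0}^s\sum_{j=0}^t2^{-ij-(s-i)(t-j)}.
\]
If $s=0$, then $\gamma\theta=\gamma(t+1)\le3$. If $s\ge1$, the terms with $i=0$
or $i=s$ add up to less than $4$, and every other term is at most $2^{-t}$. So
$\theta\le4+(t^2-1)2^{-t}\le5$, which suffices for $t\ge3$. The remaining cases
are $(s,t)=(1,1)$, $(1,2)$ and $(2,2)$, where $\theta$ equals $3$, $7/2$ and
$27/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lex}]
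Classify unordered pairs of distinct words by their longest common prefix $x$
and longest common suffix $y$. The words $xzy$ form a copy of some poset
$\B(a',b')$, on which $\|xzy\|-\|z\|$ is constant. A linear extension restricts
to a linear extension of this copy, and the lexicographic order restricts to
the lexicographic order. So it suffices to prove, for all $a,b\ge1$, that the
lexicographic order maximises the contribution to the weight from pairs which
differ in both their first and their last letters.

Such a pair lies in $\B_{10}\times\B_{01}$ or in $\B_{11}\times\B_{00}$. Put
$\phi(d)=q^d-q^{-d}$. When the lexicographic order is replaced by another
linear extension $\prec$, their contribution changes by
$q^{ab}(\Sigma_1-\Sigma_2)$, where
\[
\Sigma_1=\sum_{\substack{u\in\B_{10},\ v\in\B_{01}\\v\prec u}}\phi(\|v\|-\|u\|),
\qquad
\Sigma_2=\sum_{\substack{r\in\B_{11},\ z\in\B_{00}\\z\prec r}}\phi(\|r\|-\|z\|).
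\]
We must show that $\Sigma_1\le\Sigma_2$. If $a=1$ or $b=1$, both sums are
empty, so assume that $a,b\ge2$.

The posets $\B_{11}$ and $\B_{00}$ are copies of $\B(a-2,b)$ and $\B(a,b-2)$,
with $\|\cdot\|$ increased by $b$ and by $a$ respectively. Partition each into
couples. For couples $\{r^-,r^+\}$ and $\{z^-,z^+\}$, there are $\xi,\eta\ge0$
with $\|r^\pm\|=ab/2\pm\xi$ and $\|z^\pm\|=ab/2\pm\eta$. The pairs
\[
(r^+,z^-),\qquad(r^+,z^+),\qquad(r^-,z^-),\qquad(r^-,z^+)
\]
have values $\phi(\xi+\eta)$, $\phi(\xi-\eta)$, $-\phi(\xi-\eta)$ and
$-\phi(\xi+\eta)$. If any of them occurs in $\Sigma_2$, so does the first. If
the last occurs, they all do. In every case the total is non-negative. (If a
couple is a singleton, our list repeats each actual pair equally often, and the
conclusion is the same.) Hence $\Sigma_2\ge0$, and we are done if $\Sigma_1$
has no terms.

Suppose, then, that $v\prec u$ for some $u\in\B_{10}$ and $v\in\B_{01}$. Every
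such pair has $u\not\le v$, so Lemma~\ref{crossing} gives $a,b\ge3$ and
$\Sigma_1\le\frac78q^{ab-n}$. Consider the extreme couples
\[
r^-=1^{a-1}0^b1,\quad r^+=10^b1^{a-1},\qquad
z^-=01^a0^{b-1},\quad z^+=0^{b-1}1^a0.
\]
Both $r^-$ and $z^-$ lie below $01^{a-1}0^{b-1}1$, the least word of $\B_{01}$.
Both $r^+$ and $z^+$ lie above $10^{b-1}1^{a-1}0$, the greatest word of
$\B_{10}$. Therefore $r^-,z^-\prec v\prec u\prec r^+,z^+$, so the first of the
four pairs occurs in $\Sigma_2$ and the last does not. Here $2\xi=(a-2)b\ge3$,
$2\eta=a(b-2)\ge3$ and $\xi+\eta=ab-n$. Writing $m=\min(\xi,\eta)$ and
$M=\max(\xi,\eta)$, we get
\[
\Sigma_2\ge\phi(M+m)-\phi(M-m)=(q^M+q^{-M})(q^m-q^{-m})
\ge(1-q^{-3})q^{ab-n}\ge\Sigma_1.
\]

Finally, let $F(a,b)$ be the weight of the lexicographic order, so that
$F(a,0)=F(0,b)=0$. Sorting pairs by their first letters gives
\begin{equation}\label{rec}
F(a,b)=q^bF(a-1,b)+q^aF(a,b-1)+\gauss{a+b-1}{a}\gauss{a+b-1}{b}.
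\end{equation}
Divide by $q^{ab}$ and iterate. The last term of the equation for $(i,j)$
appears once for each lattice path from $(i,j)$ to $(a,b)$. Hence $F=Z$.
\end{proof}

\subsection{The formula and its growth}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{factors}, we must show that the $k$th summand is $l(J_k^*)$. This
is clear for $k=0$ and $k=n$, where $J_k$ is a group.

Let $0<k<n$, and take an order which attains the maximum in Theorem~\ref{rees}.
By Propositions~\ref{upper} and~\ref{lex}, its area is at most $Z(a,b)$. Let
its corners be $(W_1,U_1),\ldots,(W_r,U_r)$, in order. We saw in the proof of
Theorem~\ref{rees} that $\omega_{U_t}\wedge\omega_{W_t}\ne0$, while
admissibility gives $\omega_{U_s}\wedge\omega_{W_t}=0$ for $s<t$. As in
Lov\'asz's proof of the two families theorem~\cite{lovasz}, this triangularity
makes the $\omega_{U_t}$ linearly independent, so $r\le\binom nk$. By
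Proposition~\ref{lower}, the lexicographic order attains both bounds together.
Since $|I|=|\Lambda|=\gauss nk$, the result follows from Theorem~\ref{rees}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asymp}]
Let $C=c(q)^{-2}$ and $y(a,b)=q^{a+b-2ab}Z(a,b)$. Since
$\gauss mj\le q^{j(m-j)}/c(q)$, the recurrence (\ref{rec}) gives
\[
y(a,b)\le C+2^{1-b}y(a-1,b)+2^{1-a}y(a,b-1).
\]
Thus $y(1,b)=y(b,1)\le Cb$. It follows by induction that $y(a,b)\le4C$ for
$a,b\ge2$, because one of the last two terms is at most $C$ and the other is at
most $2C$. So $|\GL(k,q)|Z(n-k,k)\le4Cq^{n^2-n-(n-k)^2}$ for $2\le k\le n-2$,
and
\begin{equation}\label{rest}
\sum_{k\ne n-1}|\GL(k,q)|\,Z(n-k,k)=O(q^{n^2-n}).
\end{equation}
For $k=n-1$, we have
\[
Z(1,n-1)=\sum_{d=1}^{n-1}(n-d)q^{n-1-d}=\frac{n+O(1)}{q-1}\,q^{n-1}
\]
and $|\GL(n-1,q)|=(c(q)+O(q^{-n}))q^{(n-1)^2}$. The other terms in
Theorem~\ref{main} add up to $O(nq^{n^2/4})$.
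\end{proof}

\section{Numbers of subsemigroups and of generators}\label{s-numbers}

Let $s(n,q)$ be the number of subsemigroups of $\GLS(n,q)$, including the empty
one. Let $d(n,q)$ be the least integer such that each of them has a generating
set of at most that size. The corresponding questions for permutation groups
were treated by Pyber~\cite{pyber} and by McIver and Neumann~\cite{mn}. For
transformation semigroups, see \cite[Open Problem 1]{gray} and the lower bounds
in \cite[Section 9]{cgmp}.

\begin{theorem}\label{count}
Let $\kappa_2=9/8$, and let $\kappa_q=1$ for $q\ge3$. Then
\[
\log_2s(n,q)\sim d(n,q)\sim\kappa_q\,c(q)\,n\,q^{n^2-n-1}.
\]
\end{theorem}

The constant comes from the next lemma. A set $E$ of arcs $(i,j)$, with
$1\le i<j\le n$, is a \emph{Hasse diagram} if no arc of $E$ has its ends joined
by a \emph{long} path, that is, a directed path of two or more arcs of $E$.

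\begin{lemma}\label{hasse}
Every Hasse diagram satisfies $\sum_{(i,j)\in E}q^{i-j}\le\kappa_qn/q$.
\end{lemma}

\begin{proof}
Repeat $E$ with period $n$ along $\mathbb Z$. Let $f_d$ be the density of the
integers $i$ for which $(i,i+d)$ is an arc, and $\delta_d$ the density of those
with no path from $i$ to $i+d$. We must show that
$\sum q^{-d}f_d\le\kappa_q/q$. The density of the $i$ with no long path to
$i+d$ is $f_d+\delta_d$. Hence $f_1+\delta_1=1$, and
\begin{equation}\label{sub}
f_d+\delta_d\le\delta_{d_1}+\cdots+\delta_{d_m}
\qquad(d=d_1+\cdots+d_m,\ m\ge2).
\end{equation}
In particular, $f_2\le2\delta_1-\delta_2$, $f_{2m}\le m\delta_2$ for $m\ge2$,
and $f_{2m+1}\le\delta_1+m\delta_2$ for $m\ge1$. Therefore
\[
\sum_{d\ge2}3^{-d}f_d\le\left(\tfrac29+\tfrac1{24}\right)\delta_1
+\left(\tfrac3{16}-\tfrac29\right)\delta_2\le\tfrac13\delta_1.
\]
For $q\ge3$, this gives $\sum_{d\ge2}q^{-d}f_d\le\delta_1/q$, as required.

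Now let $q=2$. Put $x_i=1$ if $(i,i+1)$ is an arc, and $x_i=0$ otherwise. Let
$p_0$ and $p_1$ be the densities of $00$ and $11$ in this sequence. Then
$2\delta_1=1+p_0-p_1$ and $f_2+\delta_2=1-p_1$, so
\begin{equation}\label{f12}
\tfrac12f_1+\tfrac14f_2=\tfrac12-\tfrac14p_0-\tfrac14\delta_2.
\end{equation}

Suppose that there is no long path from $i$ to $i+3$. Then either $x_i=0$, or
$x_ix_{i+1}x_{i+2}$ is $100$, $110$ or $101$. In the last case both $i$ and
$i+1$ are counted by $\delta_2$, and this case cannot occur for two consecutive
values of $i$. So
\[
f_3+\delta_3\le\delta_1+p_0+p_1+\tfrac12\delta_2.
\]
Suppose next that $(i,i+4)$ is an arc and that there are paths from $i$ to
$i+3$ and from $i+1$ to $i+4$. Then $x_i=x_{i+3}=0$, so $x_ix_{i+1}=00$, or
$x_{i+2}x_{i+3}=00$, or $x_{i+1}x_{i+2}=11$. Thus
\[
f_4\le2\delta_3+2p_0+p_1.
\]
By (\ref{sub}), we also have $f_3+\delta_3\le\delta_1+\delta_2$ and
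$f_4\le2\delta_2$. Giving weight $5/7$ to these two bounds and $2/7$ to the two
displayed above, we obtain
\begin{equation}\label{f34}
f_3\le\delta_1+\tfrac67\delta_2-\delta_3+\tfrac27(p_0+p_1),\qquad
f_4\le\tfrac{10}7\delta_2+\tfrac47\delta_3+\tfrac47p_0+\tfrac27p_1.
\end{equation}
For $d\ge5$, apply (\ref{sub}) with at most two parts equal to $2$ and the rest
equal to $3$. This gives
\begin{equation}\label{f5}
\sum_{d\ge5}2^{-d}f_d\le\tfrac3{56}\delta_2+\tfrac5{56}\delta_3.
\end{equation}
Combine (\ref{f12}), (\ref{f34}) and (\ref{f5}), and substitute for $\delta_1$.
The terms in $\delta_2$ and $\delta_3$ cancel, leaving
\[
\sum_{d\ge1}2^{-d}f_d\le\tfrac9{16}-\tfrac{13}{112}p_0-\tfrac1{112}p_1
\le\tfrac9{16}.\qedhere
\]
\end{proof}

Fix a complete flag $0=V_0<V_1<\cdots<V_n=V$. The \emph{level} of a
$1$-dimensional subspace $K$ is the least $i$ with $K\le V_i$, and the level of
a hyperplane $H$ is the least $j$ with $V_j\not\le H$. There are $q^{i-1}$
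choices for $K$ and $q^{n-j}$ for $H$ at these levels. If $i<j$ then $K\le H$,
and if $i=j$ then $K\not\le H$.

Let $N_{ij}$ be the set of matrices of rank $n-1$ with kernel of level $i$ and
image of level $j$. Put $G=\GL(n-1,q)$. Then
\[
|N_{ij}|=q^{i-j}w,\qquad\text{where}\quad w=q^{n-1}|G|\sim c(q)q^{n^2-n}.
\]
A product of an element of $N_{ij}$ and an element of $N_{i'j'}$ either lies in
$N_{ij'}$ or has smaller rank. The first always happens if $i'=j$, and the
second always happens if $i'<j$. Let $N=\bigcup_{i<j}N_{ij}$, and call a subset
of $N$ \emph{reduced} if none of its elements is a product of two or more of
its elements.

We count reduced sets by the container method of Balogh, Morris and
Samotij~\cite{bms} and of Saxton and Thomason~\cite{sat}. The form we need is
\cite[Corollary 3.6]{sat}, with the parameter $\tau$ there taken to be a small
constant.

\begin{theorem}[Saxton and Thomason]\label{containers}
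For all $r\ge2$ and $\epsilon>0$ there is $\eta>0$ with the following property.
Suppose that an $r$-uniform hypergraph has $v$ vertices and average degree
$\Delta>0$, and that any two vertices lie in at most $\eta\Delta$ edges. Then
there is a family of at most $2^{\epsilon v}$ sets of vertices, called
containers, such that each container includes at most a proportion $\epsilon$
of the edges, and every set including no edge lies in some container.
\end{theorem}

\begin{lemma}\label{reduced}
The number of reduced subsets of $N$ is at most $2^{(\kappa_q/q+o(1))nw}$.
\end{lemma}

\begin{proof}
Fix an integer $D\ge2$ and $\epsilon>0$. There are at most $2^Dn$ sequences
$i_0<\cdots<i_m$ with $m\ge2$ and $i_m-i_0\le D$. For each, form the hypergraph
with parts $N_{i_0i_1},\ldots,N_{i_{m-1}i_m},N_{i_0i_m}$ and edges
\[
\{x_1,\ldots,x_m,x_1\cdots x_m\},\qquad x_t\in N_{i_{t-1}i_t}.
\]
Each part has size between $q^{-D}w$ and $w$. In a uniformly random edge, each
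vertex is uniform in its part. Moreover, given all the kernels and images, the
group coordinates of the $m+1$ vertices in the Rees representation are uniform
and pairwise independent, since $m\ge2$. So two given vertices lie in at most a
proportion $q^D/(w|G|)$ of the edges. The average degree is at least a
proportion $1/w$ of the edges. Hence Theorem~\ref{containers} applies for
large $n$.

A reduced set $X$ includes no edge. In each hypergraph, choose a container for
the vertices belonging to $X$. Let $Y$ be obtained from $N$ by deleting, for
each hypergraph, its vertices outside the chosen container. Then
$X\subseteq Y$, and there are at most $2^{\epsilon(D+1)2^Dnw}$ possibilities
for $Y$.

To bound $|Y|$, choose independently and uniformly a $1$-dimensional subspace
$K_i$ and a hyperplane $H_i$ of each level $i$, and then isomorphisms
$\psi_i:H_i\to\GF(q)^{n-1}$. Let $\sigma_i$ be the projection onto $H_i$ along
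$K_i$, and put $x_{ij}=\sigma_i\psi_i\psi_j^{-1}\in N_{ij}$. Then
$x_{ij}x_{jh}=x_{ih}$. For $i_0<\cdots<i_m$, the elements $x_{i_{t-1}i_t}$ are
independent and uniform in their sets $N_{i_{t-1}i_t}$, because each involves
choices $K_{i_{t-1}}$, $H_{i_t}$ and $\psi_{i_t}$ not used by the earlier ones.

Let $E=\{(i,j):i<j,\ x_{ij}\in Y\}$. The expected value of
$\sum_{(i,j)\in E}q^{i-j}$ is $|Y|/w$. Arcs with $j-i>D$ contribute at most
$2^{-D}n$. Each of our sequences gives a uniformly random edge of its
hypergraph, which lies in $Y$ with probability at most $\epsilon$. So the
expected number of arcs with $j-i\le D$ whose ends are joined by a long path is
at most $\epsilon2^Dn$. Deleting both kinds of arc leaves a Hasse diagram, and
Lemma~\ref{hasse} gives
\[
|Y|\le(\kappa_q/q+2^{-D}+\epsilon2^D)nw.
\]
Each $Y$ has $2^{|Y|}$ subsets. The result follows on taking $D$ large and then
$\epsilon$ small.
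\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Distinct subsets of a generating set of least size generate distinct
subsemigroups, so $d(n,q)\le\log_2s(n,q)$. It is therefore enough to bound
$d(n,q)$ below and $s(n,q)$ above.

Let $h=2$ if $q=2$, and $h=1$ otherwise. Let $X$ be the union of the $N_{ij}$
with $\lceil j/h\rceil=\lceil i/h\rceil+1$. A product of two or more elements
of $X$ has rank less than $n-1$, or lies in some $N_{ij}$ with
$\lceil j/h\rceil\ge\lceil i/h\rceil+2$. So every generating set of
$\langle X\rangle$ contains $X$. Since $\frac12+\frac14+\frac14+\frac18=\frac98$,
in both cases we have
\[
d(n,q)\ge|X|=(\kappa_qn/q+O(1))w.
\]

A subsemigroup of $\GLS(n,q)$ is determined by the subsemigroups $T\ni0$ which
it induces in the principal factors $J_k^*$. Split $T\setminus\{0\}$ into the
set $T'$ of triples $(i,g,\lambda)$ with $i$ and $\lambda$ in the same
component of $\Gamma(T)$, and the set $T''$ of all other triples.

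By (\ref{coset}), $T'$ is determined by a partition of the $2\gauss nk$
vertices, a subgroup of $\GL(k,q)$ for each part, and a group element for each
vertex. By Section~\ref{s-groups}, the logarithm of the number of choices is
$O(n^4q^{n^2/4})$. The same bound holds for the logarithm of the number of
admissible orders.

Lemma~\ref{order}, applied to $\{0\}\le T\le J_k^*$, gives an admissible order
with $i\prec\lambda$ for every $(i,g,\lambda)\in T''$. Its area is at most
$Z(n-k,k)$, so once it is chosen there are at most $2^{|\GL(k,q)|Z(n-k,k)}$
possibilities for $T''$. By (\ref{rest}), the sets $T'$ in all ranks and the
sets $T''$ in ranks other than $n-1$ can together be chosen in $2^{O(w)}$ ways.

Finally, let $k=n-1$. The spans of the initial segments of the kernels in the
admissible order form a chain of subspaces of $V$, which we refine to a
complete flag. If $K\prec H$, then $H$ contains all kernels up to $K$, so $K$
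has smaller level than $H$. Thus $T''\subseteq N$ for one of at most $q^{n^2}$
flags. A walk which leaves a component cannot return to it, so $T''\cup\{0\}$
is a subsemigroup of $J_{n-1}^*$. Consequently the elements of $T''$ which are
not products of two elements of $T''$ form a reduced set. By induction on
$j-i$, every element of $T''\cap N_{ij}$ is a product of elements of this set,
which therefore determines $T''$. Lemma~\ref{reduced} now gives
$\log_2s(n,q)\le(\kappa_q/q+o(1))nw$.
\end{proof}

\section{Open problems}

\paragraph{Problem 1} Is there an exact formula for $d(n,q)$? Determining its
second-order term would already require understanding how generators of
different ranks interact.

\paragraph{Problem 2} The proof of Proposition~\ref{lex} works for every real
$q\ge2$. Does the proposition hold for every real $q>1$?

\paragraph{Problem 3} In other finite monoids of Lie type, is the maximum in
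Theorem~\ref{rees} always attained by listing Schubert cells according to a
linear extension of the Bruhat order?

\end{document}
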